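\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

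\title{Flatness of noetherian rings over Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every homomorphism from a Weyl algebra over a field of characteristic zero to a noetherian ring is flat. The same is true for rings of differential operators on smooth affine varieties, and we determine the quotients of enveloping algebras of algebraic Lie algebras for which it holds. As applications, every noetherian ring between a Weyl algebra and its division ring of fractions is a flat localization, and homomorphisms between Weyl algebras are faithfully flat in codimension one.
\end{abstract}

\maketitle

\section*{Introduction}

We prove that a noetherian ring is flat over every Weyl algebra of characteristic zero that it contains. Let $k$ be a field of characteristic zero and let $A$ be the Weyl algebra $A_n(k)$, or the ring of differential operators on any smooth affine $k$-variety. Our main result is that \emph{every $A$-module which is noetherian over its endomorphism ring is flat} (Theorem \ref{ThmFlat}). So if $A\to B$ is a ring homomorphism and $B$ is left noetherian, then $B$ is a flat right $A$-module. The ring $B$ need not be finitely generated, filtered or a domain.

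For Weyl algebras this is a special case of a criterion for enveloping algebras. Let $A$ be a quotient of $U(\g)$, where $\g$ is the Lie algebra of an affine algebraic group. If a module is noetherian over its endomorphism ring and has finite flat dimension, then that dimension is detected by the \emph{two-sided} prime ideals of $A$, just as in commutative algebra (Theorem \ref{ThmPrimes}). We deduce that all such modules are flat exactly when $A$ is a product of simple rings of finite global dimension (Theorem \ref{ThmChar}). This fails for non-algebraic Lie algebras.

There are consequences for birational geometry. A ring between $A_n(k)$ and its division ring of fractions is left noetherian if and only if it is a flat localization (Theorem \ref{ThmOver}), so a Weyl algebra has no noetherian affine blow-ups. Moreover, the image $S$ of any homomorphism $A_m(k)\to A_n(k)$ satisfies $A_n(k)\cap Q(S)=S$ (Theorem \ref{ThmFaithful}).

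Lauritzen and Thomsen \cite{LT1} proved that endomorphisms of $A_n(k)$ are flat and that the birational ones are automorphisms. They continued the study of endomorphisms and the associated bimodules in \cite{LT2,LT3,LT4}. By Alp\"oge's counterexample to the Jacobian conjecture \cite{Alpoge}, non-invertible endomorphisms exist for $n\geq 3$ (see \cite{KBF} for an account). The method of \cite{LT1} is reduction modulo $p$, and it depends on the center being mapped into the center. This already fails for the homomorphism $A_1\to A_2$ given by $x\mapsto x_1$, $\partial\mapsto\partial_1+x_2\partial_2$, and a general noetherian ring cannot be reduced modulo $p$ at all. As far as we know, flatness is new even for homomorphisms $A_m(k)\to A_n(k)$ with $2\leq m<n$.

Our proof of flatness stays in characteristic zero. We move a module $M$ in a family of automorphisms of $A$ whose derivatives are inner. The $\Tor$ groups of the family then carry a connection, and the noetherian hypothesis forces them to be flat over the parameter space. Hence $M$ behaves no worse than its general translate. Both ingredients have classical commutative models: the local freeness of coherent modules with a connection \cite[Proposition 8.8]{Katz}, and Kleiman's transversality theorem \cite{Kleiman} in the homological form of \cite{MS,Sierra}.

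\section{Preliminaries}

This section contains the two tools used in the proof of flatness and some standard facts on Weyl algebras. Throughout, $k$ is a field of characteristic zero and $\otimes$ means $\otimes_k$. Varieties are irreducible, and a noetherian ring is noetherian on both sides. The division ring of fractions of a noetherian domain $A$ is denoted $Q(A)$.

\subsection{Endo-noetherian modules}

\begin{Definition}
A module $V$ over a ring $A$ is called endo-noetherian if it is noetherian as a module over $\End_A(V)$.
\end{Definition}

It suffices that $V$ is noetherian over some ring whose action commutes with that of $A$. In particular, if $\varphi:A\to B$ is a ring homomorphism and $B$ is left noetherian, then $B$ is an endo-noetherian right $A$-module. We call $\varphi$ \emph{right flat} if $B$ is flat as a right $A$-module, and \emph{flat} if $B$ is flat on both sides.

\subsection{Modules with a connection}

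Let $R$ be the coordinate ring of a smooth affine $k$-variety. We say that an $R$-module $T$ \emph{has a connection} if for every $\delta\in\Der_k(R)$ there is an additive map $\nabla_\delta:T\to T$ with
$$
\nabla_\delta(rt)=r\nabla_\delta(t)+\delta(r)t\qquad (r\in R,\ t\in T).
$$
No integrability is required, and it is enough to find $\nabla_\delta$ for $\delta$ in a generating set of the $R$-module $\Der_k(R)$.

\begin{Lemma}\label{LemConn}
Let $E$ be a $k$-algebra and $T$ a noetherian left $E\otimes R$-module. If $T$ has a connection as an $R$-module, then $T$ is flat over $R$.
\end{Lemma}
\begin{proof}
Let $\p\subset R$ be a prime ideal with residue field $\kappa$, and let $y_1,\dots,y_h$ be a regular system of parameters of $R_\p$. Since $R$ is smooth and $\kappa/k$ is separable, $dy_1,\dots,dy_h$ are part of a basis of $\Omega_{R_\p/k}$. So there are derivations $\delta_j$ of $R_\p$ with $\delta_j(y_i)=\delta_{ij}$. The connection extends to $T_\p$ by the quotient rule, and $T_\p$ is noetherian over $E\otimes R_\p$.

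Fix $j$ and put $y=y_j$. The operator $\nabla=\nabla_{\delta_j}$ acts on $T'=T_\p/(y_1,\dots,y_{j-1})T_\p$, and $[\nabla,y]=1$. Let $L\subset T'$ consist of the elements killed by a power of $y$. It is a finitely generated $E\otimes R_\p$-module, so there is a least $e\geq 0$ with $y^eL=0$. For $t\in L$ we have
$$
y^{e+1}\nabla t=\nabla(y^{e+1}t)-(e+1)y^et=0,
$$
so $\nabla L\subset L$. If $e>0$, then $e\,y^{e-1}t=\nabla(y^et)-y^e\nabla t=0$ for all $t\in L$, against the choice of $e$. Hence $L=0$ and $y$ is injective on $T'$. The Koszul complex on $y_1,\dots,y_h$ now gives
\begin{equation}\label{koszul}
\Tor_i^{R_\p}(T_\p,\kappa)=0\qquad\text{for } i>0.
\end{equation}

The flat dimension $d$ of $T$ is finite, as $R$ has finite global dimension. Suppose that $d>0$ and choose a prime $\p$ with $H=\Tor_d^R(T,R/\p)\neq 0$. Every $r\notin\p$ acts injectively on $R/\p$, and hence on $H$, because $\Tor^R_{d+1}(T,-)=0$. Thus $H_\p\neq 0$, contradicting \eqref{koszul}.
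\end{proof}

\subsection{Inner families of automorphisms}

Let $A$ be a noetherian $k$-algebra, $R$ as above and $\m\subset R$ an ideal with $R/\m=k$. Derivations of $R$ act on $A\otimes R$ through the second factor.

\begin{Definition}
An inner family is an $R$-algebra automorphism $\alpha$ of $A\otimes R$ which is the identity modulo $\m$, such that for every $\delta\in\Der_k(R)$ there is $u_\delta\in A\otimes R$ with
\begin{equation}\label{inner}
\delta(\alpha(a))=[\alpha(a),u_\delta]\qquad\text{for all } a\in A.
\end{equation}
For a left $A$-module $M$, we write $M^\alpha$ for $M\otimes R$ with $z\in A\otimes R$ acting as $\alpha(z)$.
\end{Definition}

Again it suffices to check \eqref{inner} on generators of $\Der_k(R)$. The functor $M\mapsto M^\alpha$ is exact, and $M^\alpha/\m M^\alpha=M$.

\begin{Proposition}\label{PropFamily}
Let $\alpha$ be an inner family, $V$ an endo-noetherian right $A$-module and $M$ a finitely generated left $A$-module. Then
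$$
\Tor_i^A(V,M)\cong\Tor_i^A(V,M^\alpha)\otimes_R R/\m\qquad\text{for all } i\geq 0.
$$
\end{Proposition}
\begin{proof}
Put $E=\End_A(V)$ and resolve $M$ by a complex $L_\bullet$ of finitely generated free $A$-modules. Since $\alpha$ is an automorphism, $L_\bullet^\alpha$ is a resolution of $M^\alpha$ by finitely generated free $A\otimes R$-modules. These are free over $A$, so the complex
$$
C_\bullet=V\otimes_A L_\bullet^\alpha
$$
of $E\otimes R$-modules has homology $H_i=\Tor_i^A(V,M^\alpha)$. Each $C_i$ is a finite sum of copies of $V\otimes R$. It is therefore free over $R$, and noetherian over $E\otimes R$ by Hilbert's basis theorem. So $H_i$ is noetherian over $E\otimes R$.

Consider the operator $\nabla_\delta=1\otimes\delta+u_\delta$ on $M\otimes R$, where $u_\delta$ acts without twist. By \eqref{inner} it commutes with $\alpha(A)$, so it is an $A$-linear endomorphism of $M^\alpha$. The identity $[\nabla_\delta,r]=\delta(r)$ for $r\in R$ holds in $\End_A(M^\alpha)$, and by functoriality it holds on $H_i$. Thus $H_i$ has a connection, and it is flat over $R$ by Lemma \ref{LemConn}.

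As all $C_i$ and $H_i$ are flat, induction from degree zero shows that all modules of cycles and boundaries are flat. So the homology of $C_\bullet$ commutes with $-\otimes_RR/\m$. The result follows, since $C_\bullet\otimes_RR/\m=V\otimes_AL_\bullet$.
\end{proof}

\subsection{Dimension and $K$-theory}\label{SectFacts}

The following facts are needed only for the applications. Let $F$ be any field and $A=A_n(F)$. The Bernstein filtration defines a degree function $\deg$ on $A$ with $\deg(ab)=\deg a+\deg b$, and $\Gr A$ is a polynomial ring in $2n$ variables. The dimension $d(M)$ of a finitely generated module $M$ is the degree of the Hilbert polynomial of a good filtration. The module is torsion if and only if $d(M)\leq 2n-1$. For torsion modules, the coefficient $e(M)$ of $t^{2n-1}$ in the Hilbert polynomial is additive on short exact sequences, and it is positive when $d(M)=2n-1$.

For $F=k$ and $M\neq 0$ we have $d(M)\geq n$ and
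$$
d(M)+j(M)=2n,\qquad\text{where } j(M)=\min\{i\mid\Ext^i_A(M,A)\neq 0\}.
$$
If $M$ is \emph{pure}, meaning that all its non-zero submodules have dimension $d(M)$, then $M$ embeds in $\Ext_A^j(\Ext_A^j(M,A),A)$ with $j=j(M)$. See \cite[Ch.~1 and 2]{Bjork}.

By \cite[\S6, Theorem 7]{Quillen}, the maps $K_i(F)\to K_i(A_n(F))$ are isomorphisms. So are the maps $K_i(\OO(Y))\to K_i(\DD(Y))$, where $\DD(Y)$ is the ring of differential operators on a smooth affine $k$-variety $Y$. Since $A_n(F)$ has finite global dimension and $K_0(A_n(F))=\ZZ$, its finitely generated modules have finite free resolutions.

\section{Flatness}

\subsection{Failure of flatness}

We first show that the statement we are aiming for is not a formal consequence of simplicity.

\begin{Example}
In characteristic $p$, the endomorphism $x\mapsto x$, $\partial\mapsto\partial+x^{p-1}\partial^p$ of the first Weyl algebra is not flat \cite[\S2.2]{LT1}. In characteristic zero, some finiteness condition on the target is needed. The inclusion $A_1(k)\subset\End_k(k[x])$ is not right flat, because the operator $f\mapsto f(0)$ is killed by right multiplication with $x$.
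\end{Example}

\begin{Example}\label{ExNonalg}
Let $\OO=k[x,y,y^{-1}]$, $\delta=\partial_x+y\partial_y$ and $A=\OO[\partial;\delta]$. A proper $\delta$-stable ideal of $\OO$ vanishes at some point $(a,b)\in\bar k\times\bar k^*$. It is then killed by the Taylor map $\OO\to\bar k[[t]]$, $x\mapsto a+t$, $y\mapsto be^t$, which is injective. So $\OO$ is $\delta$-simple, and $A$ is a simple noetherian domain of finite global dimension \cite[1.8.4 and 7.5.3]{MR}. It is a quotient of the enveloping algebra of the Lie algebra spanned by $\partial,1,x,y,y^{-1}$.

Map $A$ to the noetherian domain $B=k[[t]][\partial;d/dt]$ by $x\mapsto t$, $y\mapsto e^t$ and $\partial\mapsto\partial$. If this map were right flat, $B$ would be flat as a right $\OO$-module, and $y-1$ would act injectively on $B\otimes_\OO\OO/(x)=B/Bt$. But it kills the non-zero class of $1$, since $e^t-1\in Bt$.
\end{Example}

\subsection{Flatness over rings of differential operators}

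Let $X$ be a smooth affine $k$-variety, $\OO=\OO(X)$ and $\Theta=\Der_k(\OO)$. A \emph{ring of twisted differential operators} on $X$ is a filtered $k$-algebra $A=\bigcup_{i\geq0}A_{\leq i}$ with $A_{\leq 0}=\OO$ and $\Gr A=\Sym_\OO\Theta$, such that $[u,f]=\bar u(f)$ for $f\in\OO$ and $u\in A_{\leq 1}$ with symbol $\bar u\in\Theta$. Examples are $\DD(X)$ and in particular $A_n(k)$. Such a ring is a simple noetherian domain of finite global dimension, and it is projective over $\OO$ on both sides. Its opposite ring is of the same kind.

Choose generators $f_1,\dots,f_N$ of the $k$-algebra $\OO$. Put $R=k[s_1,\dots,s_N]$, $\m=(s_1,\dots,s_N)$ and $h=\sum f_js_j\in A\otimes R$. The derivation $\ad h$ lowers the filtration, so
$$
\alpha=\exp(-\ad h)
$$
is an $R$-algebra automorphism of $A\otimes R$, equal to the identity modulo $\m$. It fixes $\OO$, and
\begin{equation}\label{twist}
\alpha(u)=u+\sum_j\bar u(f_j)s_j\qquad\text{for } u\in A_{\leq 1}.
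\end{equation}
The derivations $\ad f_j$ commute, so $\partial\alpha(a)/\partial s_j=[\alpha(a),f_j]$ for $a\in A$. Thus $\alpha$ is an inner family. For the Weyl algebra with $f_j=x_j$ it is the translation $\partial_j\mapsto\partial_j+s_j$.

\begin{Lemma}\label{LemInduced}
For every left $A$-module $M$ there is an $\OO$-module $L$ such that $M^\alpha\cong A\otimes_\OO L$ as $A$-modules.
\end{Lemma}
\begin{proof}
Let $W=\bigoplus_j\OO s_j$, so that $M\otimes R=\Sym_\OO(W)\otimes_\OO M$. The map $\Theta\to W$, $\xi\mapsto\sum\xi(f_j)s_j$, is dual to the surjection $\OO^N\to\Omega_{\OO/k}$ given by the $df_j$. It is split injective because $\Omega_{\OO/k}$ is projective. Write $W=\Theta\oplus W'$ and let
$$
L=\Sym_\OO(W')\otimes_\OO M\subset M^\alpha.
$$
This is an $\OO$-submodule, graded by the degree in $s_1,\dots,s_N$.

Filter $M^\alpha$ by that degree and give $A\otimes_\OO L$ the tensor product filtration. By \eqref{twist}, an element $u\in A_{\leq 1}$ raises the degree in $M^\alpha$ by at most one, and it acts on $\Gr M^\alpha$ as multiplication by $\bar u\in\Theta\subset W$. So the action map $A\otimes_\OO L\to M^\alpha$ is filtered. Since $\Gr A$ is projective over $\OO$, the associated graded map is the isomorphism
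$$
\Sym_\OO(\Theta)\otimes_\OO\Sym_\OO(W')\otimes_\OO M\longrightarrow\Sym_\OO(W)\otimes_\OO M .
$$
Hence the action map is bijective.
\end{proof}

\begin{Theorem}\label{ThmFlat}
Let $A$ be a ring of twisted differential operators on a smooth affine variety in characteristic zero, for example a Weyl algebra. Then every endo-noetherian left or right $A$-module is flat. In particular, every ring homomorphism from $A$ to a left noetherian ring is right flat, and every ring homomorphism from $A$ to a noetherian ring is flat.
\end{Theorem}
\begin{proof}
By passing to the opposite ring, it suffices to treat an endo-noetherian right module $V$. For $u\in A_{\leq 1}$, the operator $\nabla(v)=-vu$ satisfies $\nabla(vf)=\nabla(v)f+v\,\bar u(f)$ for $f\in\OO$. So $V$ has a connection as an $\OO$-module. It is noetherian over $\End_A(V)\otimes\OO$, and hence flat over $\OO$ by Lemma \ref{LemConn}.

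Let $M$ be a finitely generated left $A$-module and take $L$ as in Lemma \ref{LemInduced}. Since $A$ is flat over $\OO$,
$$
\Tor_1^A(V,M^\alpha)\cong\Tor_1^A(V,A\otimes_\OO L)\cong\Tor_1^\OO(V,L)=0.
$$
Proposition \ref{PropFamily} gives $\Tor_1^A(V,M)=0$. Therefore $V$ is flat.
\end{proof}

In particular, a finitely generated $A$-module that is noetherian over its endomorphism ring is projective. Another consequence is that pull-back preserves codimension.

\begin{Corollary}
Let $A=A_m(k)\to B=A_n(k)$ be a homomorphism and $M$ a pure finitely generated left $A$-module. Then $B\otimes_AM$ is either zero or of dimension $d(M)+2(n-m)$.
\end{Corollary}
\begin{proof}
Flatness on both sides gives $\Ext_B^i(B\otimes_AM,B)\cong\Ext^i_A(M,A)\otimes_AB$, and similarly for right modules. These groups vanish for $i<j=j(M)$. Put $M'=\Ext_A^j(M,A)$. If $M'\otimes_AB\neq 0$, then $j(B\otimes_AM)=j$, as required. Otherwise
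$$
B\otimes_AM\subset B\otimes_A\Ext^j_A(M',A)\cong\Ext^j_B(M'\otimes_AB,B)=0.\qedhere
$$
\end{proof}

\section{Enveloping algebras and two-sided ideals}

In this section $G$ is a connected affine algebraic group over $k$ with Lie algebra $\g$, and $A=U(\g)/J$ for an ideal $J$. The opposite ring of $A$ is also a quotient of $U(\g)$.

Since $G$ is connected and $J$ is stable under $\ad\g$, the adjoint action of $G$ descends to $A$. Let $R=\OO(G)$, let $\m$ be the ideal of the identity element, and view $A\otimes R$ as the algebra of regular functions $G\to A$. Then
$$
\alpha(z)(g)=\Ad(g^{-1})z(g)
$$
defines an $R$-algebra automorphism of $A\otimes R$, equal to the identity modulo $\m$. For $a\in A$, the left invariant vector field given by $\xi\in\g$ sends $\alpha(a)$ to $[\alpha(a),\xi]$. These vector fields generate $\Der_k(R)$, so $\alpha$ is an inner family.

\begin{Lemma}\label{LemHC}
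For every left $A$-module $M$, the $A$-module $M^\alpha$ is a directed union of finitely generated submodules $N$, each of which is finitely generated over a subalgebra $C\subset\End_A(N)$ that is a quotient of $U(\g)$.
\end{Lemma}
\begin{proof}
View $M^\alpha$ as the space of regular functions $f:G\to M$, with $(af)(g)=(\Ad(g^{-1})a)f(g)$. Left translation $(\rho(h)f)(g)=f(h^{-1}g)$ is a rational action of $G$, and $\rho(h)\,a\,\rho(h)^{-1}=\Ad(h)a$ as operators on $M^\alpha$. Differentiating gives $[d\rho(\xi),a]=[\xi,a]$ for $\xi\in\g$. Hence the operators
$$
\theta_\xi=d\rho(\xi)-\xi
$$
are $A$-linear and satisfy $[\theta_\xi,\theta_\eta]=\theta_{[\xi,\eta]}$.

The space $M^\alpha$ is the directed union of its finite dimensional $G$-stable subspaces $W$. For such a subspace, $N=AW$ is stable under the $\theta_\xi$, which generate a quotient $C$ of $U(\g)$ inside $\End_A(N)$. For $c\in C$ and $w\in W$,
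$$
\xi\,cw=c\,\xi w=c\,(d\rho(\xi)w-\theta_\xi w)\in CW.
$$
So $CW$ is an $A$-submodule containing $W$, and $N=CW$.
\end{proof}

The next lemma is a standard fact on noetherian bimodules \cite[Ch.~8]{GW}.

\begin{Lemma}\label{LemSeries}
A finitely generated endo-noetherian left $A$-module $N$ has a finite filtration in which every factor embeds in $(A/P)^r$ for some prime ideal $P$ and some $r$.
\end{Lemma}
\begin{proof}
Let $E=\End_A(N)$. Among the non-zero $E$-stable submodules choose $N'$ with maximal annihilator $P$. If $I,I'$ are ideals with $II'\subset P$ and $I'\not\subset P$, then $I'N'$ is a non-zero $E$-stable submodule killed by $P+I$, so $I\subset P$. Thus $P$ is prime.

The torsion submodule of $N'$ over $A/P$ is finitely generated over $E$. It is therefore killed by a single regular element of $A/P$, and it is zero by the maximality of $P$. A finitely generated torsion-free module over a prime noetherian ring embeds in a free module of finite rank \cite[Proposition 7.19]{GW}. Now repeat the argument with $N/N'$. The process stops because $N$ is noetherian.
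\end{proof}

\begin{Theorem}\label{ThmPrimes}
Let $V$ be a non-zero endo-noetherian right $A$-module of finite flat dimension $d$. Then
$$
d=\max\{i\mid\Tor_i^A(V,A/P)\neq 0\text{ for some prime ideal }P\subset A\}.
$$
\end{Theorem}
\begin{proof}
Choose a finitely generated left module $M$ with $\Tor_d^A(V,M)\neq 0$. Then $\Tor_d^A(V,M^\alpha)\neq 0$ by Proposition \ref{PropFamily}. As $\Tor$ commutes with directed unions, $\Tor_d^A(V,N)\neq 0$ for a submodule $N$ as in Lemma \ref{LemHC}. This submodule is endo-noetherian. By Lemma \ref{LemSeries}, $\Tor_d^A(V,N')\neq 0$ for some $N'\subset(A/P)^r$ with $P$ prime. The functor $\Tor_d^A(V,-)$ is left exact, so $\Tor_d^A(V,A/P)\neq 0$.
\end{proof}

\begin{Theorem}\label{ThmChar}
The following conditions on $A=U(\g)/J$ are equivalent.
\begin{enumerate}[(i)]
\item Every endo-noetherian right $A$-module is flat.
\item Every homomorphism from $A$ to a left noetherian ring is right flat.
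\item $A$ is a finite product of simple rings and has finite global dimension.
\end{enumerate}
\end{Theorem}
\begin{proof}
Under (iii) every $A/P$ is projective, so (i) follows from Theorem \ref{ThmPrimes}. Clearly (i) implies (ii).

Assume (ii). For every ideal $I$, the right module $A/I$ is finitely presented and flat, hence projective. So $I=eA$ for an idempotent $e$. It follows that $A$ has no non-zero nilpotent ideals, and then $e$ is central. Thus every ideal is a direct factor, and $A$ is a finite product of simple rings.

Let $M$ be a right $A$-module, and apply Lemma \ref{LemHC} to the opposite ring. For $N\subset M^\alpha$ and $C$ as in that lemma, consider the homomorphism
$$
A\longrightarrow\begin{pmatrix}A\otimes C&A\otimes N\\0&A\end{pmatrix},\qquad
a\longmapsto\begin{pmatrix}a\otimes 1&0\\0&a\end{pmatrix},
$$
where $A$ acts on the right of $A\otimes N$ through $N$. The target is left noetherian, because $A\otimes C$ is a quotient of $U(\g\oplus\g)$ and $A\otimes N$ is finitely generated over it. As a right $A$-module the target has $N$ as a direct summand. So $N$ is flat, and hence so is $M^\alpha$.

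Finally, $M^\alpha$ is free over $R$. Tensoring it with a projective $R$-resolution of $R/\m$ of length $\dim G$ gives a flat resolution of $M$. So the weak global dimension of $A$ is at most $\dim G$, and it equals the global dimension since $A$ is noetherian.
\end{proof}

Example \ref{ExNonalg} shows that the last two theorems fail for non-algebraic Lie algebras. If $\g$ is complex semisimple, condition (iii) holds for every simple minimal primitive quotient with regular central character \cite{HS}. For the enveloping algebra itself we obtain generic flatness along the center.

\begin{Corollary}
Let $\g$ be semisimple, and let $Z$ be the center of $U(\g)$ and $K$ its fraction field. If $V$ is an endo-noetherian right $U(\g)$-module, then $V\otimes_ZK$ is flat over $U(\g)$.
\end{Corollary}
\begin{proof}
The module $V\otimes_ZK$ is endo-noetherian, and $U(\g)$ has finite global dimension. A non-zero prime $P$ contains a non-zero $z\in Z$ \cite[4.2.2]{Dixmier}. This element acts both invertibly and as zero on $\Tor_i^{U(\g)}(V\otimes_ZK,U(\g)/P)$, so the group vanishes. Now apply Theorem \ref{ThmPrimes}.
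\end{proof}

\section{Birational homomorphisms}

An injective homomorphism $A\to B$ of noetherian domains is \emph{birational} if it induces an isomorphism $Q(A)\to Q(B)$. We write $\operatorname{mod}A$ for the category of finitely generated left $A$-modules.

\subsection{Noetherian overrings}

\begin{Theorem}\label{ThmOver}
Let $A$ be a ring of twisted differential operators, or a domain satisfying the conditions of Theorem \ref{ThmChar}. A ring $B$ with $A\subset B\subset Q(A)$ is left noetherian if and only if it is flat as a right $A$-module. In that case
\begin{enumerate}[(i)]
\item the multiplication map $B\otimes_AB\to B$ is bijective, and $B\otimes_A-$ identifies $\operatorname{mod}B$ with the quotient of $\operatorname{mod}A$ by the Serre subcategory $\mathcal S=\{M\mid B\otimes_AM=0\}$;
\item $B$ is simple, and its left global dimension is at most that of $A$.
\end{enumerate}
\end{Theorem}
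\begin{proof}
If $B$ is left noetherian, it is flat on the right by Theorem \ref{ThmFlat} or \ref{ThmChar}. Assume conversely that $B$ is flat on the right, and put $Q=Q(A)$. Since $Q$ is flat on the left,
$$
B\otimes_AB\subset B\otimes_AQ\subset Q\otimes_AQ=Q.
$$
So multiplication is bijective, and $B\otimes_AN\cong N$ for every left $B$-module $N$.

Let $I\subset B$ be a left ideal. Applying $B\otimes_A-$ to the inclusion $A/(I\cap A)\subset B/I$ shows that $I=B(I\cap A)$. Hence $B$ is left noetherian, and it is simple because $A$ is. In the same way, every finitely generated $B$-module is $B\otimes_AM$ for a finitely generated $A$-submodule $M$, which gives the bound on the global dimension. The statement on categories holds for any flat ring epimorphism from a noetherian ring \cite[Ch.~XI]{Stenstrom}.
\end{proof}

For the Weyl algebra, a proper localization can be recognized by its invertible matrices.

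\begin{Theorem}\label{ThmK1}
Let $A=A_n(k)$ and $Q=Q(A)$, and let $B$ be a left noetherian ring with $A\subset B\subset Q$. If the image of $K_1(B)\to K_1(Q)$ is contained in the image of $k^*$, then $B=A$.

In particular, if $Y$ is a smooth affine variety with $\OO(Y)^*=k^*$, then every birational $k$-algebra homomorphism $A_n(k)\to\DD(Y)$ is an isomorphism.
\end{Theorem}
\begin{proof}
Suppose that $b\in B\setminus A$ and let $M=(A+Ab)/A$. This is a non-zero torsion module. The extension of $M$ by $A$ given by $A+Ab$ does not split, since $A+Ab$ is torsion-free. So $j(M)=1$, $d(M)=2n-1$ and $e(M)>0$. By Theorem \ref{ThmOver}, $B\otimes_A(B/A)=0$, and flatness gives $M\in\mathcal S$.

Let $\mathcal T\supset\mathcal S$ be the category of finitely generated torsion $A$-modules. The rings $A$ and $B$ are left noetherian of finite left global dimension. So Quillen's resolution and localization theorems \cite[\S\S4--5]{Quillen} give a commutative diagram with exact rows
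$$
\begin{array}{ccccccc}
K_1(A)&\to&K_1(B)&\to&K_0(\mathcal S)&\to&K_0(A)\\
\|&&\downarrow&&\downarrow&&\|\\
K_1(A)&\to&K_1(Q)&\to&K_0(\mathcal T)&\to&K_0(A).
\end{array}
$$
The rank identifies $K_0(A)$ with $\ZZ$, so $[M]\in K_0(\mathcal S)$ comes from $K_1(B)$. By assumption, the image of $K_1(B)$ in $K_1(Q)$ comes from $K_1(A)$. Hence $[M]=0$ in $K_0(\mathcal T)$, contradicting $e(M)>0$.

For $B=\DD(Y)$ we have $K_1(B)=K_1(\OO(Y))$. Its map to $K_1(Q)$ factors through the determinant $K_1(\OO(Y))\to\OO(Y)^*\subset k(Y)^*$, so the first part applies.
\end{proof}

Taking $Y$ to be affine space recovers the theorem on birational endomorphisms in \cite{LT1}, without reduction to positive characteristic.

\subsection{Homomorphisms between Weyl algebras}

To go beyond the birational case we combine flatness with reduction modulo $p$.

\begin{Lemma}\label{LemInj}
A $k$-algebra homomorphism $\varphi:A_m(k)\to A_n(k)$ is defined over a finitely generated subring $\Lambda\subset k$ with the following property. For every homomorphism from $\Lambda$ to a field $F$, the induced map $A_m(F)\to A_n(F)$ is injective.
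\end{Lemma}
\begin{proof}
Let $\Gamma\subset\Gr A_n(k)$ be the graded subalgebra spanned by the symbols of elements of $\varphi(A_m(k))$. As $\varphi$ is injective and raises degrees by at most a constant factor, $\dim\Gamma_{\leq t}\geq ct^{2m}$ for some $c>0$. Let $r$ be the transcendence degree of $\Gamma$. Then $2n-r$ of the variables of $\Gr A_n(k)$ are algebraically independent over $\Gamma$. Multiplying $\Gamma_{\leq t}$ by their monomials of degree at most $t$ shows that $\dim\Gamma_{\leq t}=O(t^r)$. Hence $r\geq 2m$.

Choose $a_1,\dots,a_{2m}\in A_m(k)$ such that the symbols of the $\varphi(a_i)$ are algebraically independent. Some maximal minor of the Jacobian matrix of these symbols is non-zero. Let $\Lambda$ be generated by the coefficients of $\varphi$ and the $a_i$, and the inverse of a non-zero coefficient of this minor.

Over $F$ the minor is still non-zero, so the symbols are still algebraically independent. The ordered monomials in the $\varphi(a_i)$ are then linearly independent over $F$, and the image of $A_m(F)$ has dimension $2m$ as an $A_m(F)$-module. A proper quotient of $A_m(F)$ is torsion, so the kernel is zero.
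\end{proof}

\begin{Theorem}\label{ThmFaithful}
Let $\varphi:A=A_m(k)\to B=A_n(k)$ be a $k$-algebra homomorphism with image $S$. Then $B\otimes_AM\neq 0$ for every finitely generated left $A$-module $M$ with $d(M)\geq 2m-1$. Consequently
$$
B\cap Q(S)=S,
$$
and $\varphi$ is faithfully flat if $m=1$.
\end{Theorem}
\begin{proof}
If $d(M)=2m$, then $Q(B)\otimes_AM\neq 0$. So assume that $d(M)=2m-1$ and $B\otimes_AM=0$. Let $L_\bullet$ be a finite free resolution of $M$ with chosen bases. By Theorem \ref{ThmFlat}, the complex $B\otimes_AL_\bullet$ is exact, and therefore it has a contracting homotopy.

Enlarge the ring $\Lambda$ of Lemma \ref{LemInj} so that $L_\bullet$ and the homotopy are defined over it. The homology modules of the resulting complex are finitely generated over $A_m(\Lambda)$. After inverting one element of $\Lambda$, those in positive degree vanish. By generic freeness \cite[Theorem 14.4]{Eisenbud}, we may also assume that the one in degree zero has a good filtration with free quotients over $\Lambda$.

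Reduce modulo a maximal ideal of $\Lambda$, with residue field $F$ of characteristic $p$, and denote reductions by a prime. Then $\varphi':A'\to B'$ is injective, $L'_\bullet$ resolves a module $M'$ with $d(M')=2m-1$, and $B'\otimes_{A'}L'_\bullet$ is contractible.

Let $x\in Q(A')^*$ represent the torsion \cite[\S3]{Milnor} of the based exact complex $Q(A')\otimes_{A'}L'_\bullet$ in $K_1(Q(A'))$. We normalize torsion so that a map given by $a$ from degree one to degree zero has torsion $a$. The function $w=\deg\circ\,\varphi'$ extends to a homomorphism $Q(A')^*\to\ZZ$. The image of $x$ in $K_1(Q(B'))$ comes from the torsion of $B'\otimes_{A'}L'_\bullet$, which lies in $K_1(B')=F^*$. Therefore
$$
w(x)=0.
$$

The center $Z$ of $A'$ is a polynomial ring in $2m$ variables, and $A'$ is free over $Z$ of rank $p^{2m}$. If $K$ is the fraction field of $Z$, then $Q(A')=K\otimes_ZA'$ (see \cite[\S\S1.2 and 4]{LT1}). Let $\nu\in K^*$ be the determinant of multiplication by $x$ on the $K$-vector space $Q(A')$. By Wedderburn's factorization theorem \cite[(16.9)]{Lam}, $\nu$ is up to sign a product of $p^{2m}$ conjugates of $x$. So $w(\nu)=0$.

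On the other hand, $L'_\bullet$ is a finite free resolution of $M'$ over $Z$, and $\pm\nu$ is the torsion of $K\otimes_ZL'_\bullet$. So for each prime element $\pi\in Z$, the order of $\nu$ at $\pi$ is the length of the localization of $M'$ at $(\pi)$. These lengths are non-negative, and one of them is positive because $d(M')=2m-1$. Thus $\nu$ is a non-constant element of $Z$. Since $\varphi'$ is injective, $w(\nu)>0$. This contradiction proves the first claim.

Now identify $A$ with $S$, and let $q\in B\cap Q(S)$. By flatness, $B\otimes_S(S+Sq)$ embeds in $B\otimes_SQ(S)$, which embeds in $Q(B)$. Its image is $B+Bq=B$, so $B\otimes_S((S+Sq)/S)=0$. If $q\notin S$, then $(S+Sq)/S$ has dimension $2m-1$, as in the proof of Theorem \ref{ThmK1}. This is impossible, so $q\in S$.

For $m=1$, every non-zero finitely generated module has dimension at least $1=2m-1$. The same argument applies to right modules, so $\varphi$ is faithfully flat.
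\end{proof}

\begin{Example}
The bound $2m-1$ cannot be lowered in general. Alp\"oge's map \cite{Alpoge} (see also \cite[\S1.1]{KBF}) has non-zero constant Jacobian and, with $h=1+xy$, the components
$$
a=h^3z+y^2h(4+3xy),\quad b=y+3xh^2z+3xy^2(4+3xy),\quad c=2x-3x^2y-x^3z.
$$
Its fibers have a known description by the cubic $P(T)=cT^3-2T^2+bT-2a$. If $c\neq 0$, then $x\neq 0$, and direct computation gives $P(h/x)=0$ and $P'(h/x)=2/x$. So the map misses the curve $C=\{3bc=4,\ 27ac^2=4\}$, on which $P$ has a triple root. Pull-back along the induced endomorphism of $A_3(k)$ therefore kills the module $A_3(k)\otimes_{k[a,b,c]}\OO(C)$, which has dimension $4$.
\end{Example}

\begin{Remark}
Our results do not decide whether $A_1(k)$ has a non-invertible endomorphism. They also leave open the following two questions.
\begin{enumerate}[(i)]
\item Is every left noetherian ring between $A_n(k)$ and $Q(A_n(k))$ also right noetherian?
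\item Are endo-noetherian modules flat over every simple symplectic reflection algebra?
\end{enumerate}
By Theorem \ref{ThmOver}, the first question asks whether an overring that is flat on the right is flat on the left. The second would need a substitute for the inner families used here, and Example \ref{ExNonalg} shows that simplicity and finite global dimension alone cannot suffice.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Alpoge} L.~Alp\"oge, \emph{A counterexample to the Jacobian conjecture in dimension three}, announcement, July 19, 2026.

\bibitem{Bjork} J.-E.~Bj\"ork, \emph{Rings of differential operators}, North-Holland, 1979.

\bibitem{Dixmier} J.~Dixmier, \emph{Enveloping algebras}, Graduate Studies in Mathematics 11, Amer. Math. Soc., 1996.

\bibitem{Eisenbud} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem{GW} K.~R.~Goodearl and R.~B.~Warfield, Jr., \emph{An introduction to noncommutative Noetherian rings}, 2nd ed., Cambridge University Press, 2004.

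\bibitem{HS} T.~J.~Hodges and S.~P.~Smith, \emph{On the global dimension of certain primitive factors of the enveloping algebra of a semi-simple Lie algebra}, J. London Math. Soc. (2) \textbf{32} (1985), 411--418.

\bibitem{KBF} A.~Kanel-Belov and T.~Fedorov, \emph{The generalized Dixmier conjecture and the two-dimensional Jacobian conjecture}, arXiv:2610.33919.

\bibitem{Katz} N.~M.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem{Kleiman} S.~L.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{Lam} T.~Y.~Lam, \emph{A first course in noncommutative rings}, 2nd ed., Springer, 2001.

\bibitem{LT1} N.~Lauritzen and J.~F.~Thomsen, \emph{Two properties of endomorphisms of Weyl algebras}, arXiv:1508.02499.

\bibitem{LT2} N.~Lauritzen and J.~F.~Thomsen, \emph{The graph of a Weyl algebra endomorphism}, arXiv:1904.03128.

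\bibitem{LT3} N.~Lauritzen and J.~F.~Thomsen, \emph{Finitely generated bimodules over Weyl algebras}, arXiv:2308.09384.

\bibitem{LT4} N.~Lauritzen and J.~F.~Thomsen, \emph{Bimodule duality and Artin's problem for skew field extensions}, arXiv:2610.15469.

\bibitem{MR} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem{MS} E.~Miller and D.~E.~Speyer, \emph{A Kleiman--Bertini theorem for sheaf tensor products}, J. Algebraic Geom. \textbf{17} (2008), 335--340.

\bibitem{Milnor} J.~Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966), 358--426.

\bibitem{Quillen} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{Sierra} S.~J.~Sierra, \emph{A general homological Kleiman--Bertini theorem}, Algebra Number Theory \textbf{3} (2009), 597--609.

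\bibitem{Stenstrom} B.~Stenstr\"om, \emph{Rings of quotients}, Springer, 1975.

\end{thebibliography}

\end{document}
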